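\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}

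\begin{document}

\title[Maximal degree of the singular subscheme without tameness]
{Freeness and maximal degree of the singular subscheme without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degree of the singular subscheme of any reduced surface in $\PP^3$ in terms of the degree $d$ of the surface and the two lowest degrees $e_1\leq e_2$ of its Jacobian syzygies. The bound exceeds the one found by A. Dimca for tame surfaces by $e_1\max(0,d-2-2e_2)$. For every $e_1$, and for large $e_2$ and $d$, it is optimal up to an additive constant at most $9$, and it is attained if $e_1\leq 2$. Using multivector fields, we also characterize the free hypersurfaces, among all the reduced hypersurfaces in $\PP^n$, by the maximality of this degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x_0,\dots,x_n]$, with $n\geq 2$, and let $D:f=0$ be a reduced hypersurface of degree $d$ in $\PP^n$. The partial derivatives of $f$ define the singular subscheme $\Sigma$ of $D$. For a subscheme $Z\subset\PP^n$ of codimension at least $2$, we write $\deg Z$ for the degree of its part of codimension $2$, which is $0$ if $\codim Z>2$. The syzygies among the partial derivatives form a graded submodule $AR(f)\subset S^{n+1}$ of rank $n$. One says that $D$ is free with exponents $a_1,\dots,a_n$ if $AR(f)\cong\oplus_i S(-a_i)$.

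For $1\leq p<n$, let $e_p$ be the least degree in which $AR(f)$ contains $p$ elements that are linearly independent over $S$. Thus $e_1=mdr(f)$ is the minimal degree of a Jacobian syzygy. We set $e_n=d-1-e_1-\dots-e_{n-1}$. We denote by $s_1(a)$ and $s_2(a)$ the first two elementary symmetric functions of a sequence $a=(a_1,\dots,a_n)$, and write simply $s_1,s_2$ when $a=(e_1,\dots,e_n)$.

For a plane curve, A. A. du Plessis and C. T. C. Wall \cite{dPW} showed that $\deg\Sigma\leq s_1^2-s_2$, with equality exactly for the free curves. A. Dimca \cite{D} extended this to the surfaces which are \emph{tame}, that is, which have independent syzygies $\rho_1,\rho_2$ of degrees $e_1,e_2$ such that $AR(f)/(S\rho_1+S\rho_2)$ is torsion free.

\begin{thm}[\cite{D}]
\label{thmD}
Let $D$ be a tame surface in $\PP^3$ with $\dim\Sigma=1$ and $1\leq e_1\leq e_2\leq e_3$. Then $\deg\Sigma\leq s_1^2-s_2$, with equality if and only if $D$ is free.
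\end{thm}

A. Dimca and G. Sticlaru \cite[Theorem 4.3]{DS} gave a version for tame hypersurfaces in $\PP^n$. Both papers contain examples in which the conclusion fails without tameness. For an arbitrary hypersurface, $\deg\Sigma$ is computed in \cite{DS2} from the full set of graded Betti numbers of the Jacobian ideal.

In this note we remove the tameness assumption. First we find by how much the inequality in Theorem \ref{thmD} can fail.

\begin{thm}
\label{thmA}
Any reduced surface of degree $d$ in $\PP^3$ satisfies
$$\deg\Sigma\leq s_1^2-s_2+e_1\max(0,\,d-2-2e_2).$$
\end{thm}

\begin{thm}
\label{thmB}
Fix $e_1\geq1$. Set $c=0,0,1,2$ for $e_1=1,2,3,4$ respectively, $c=5$ for odd $e_1\geq5$, and $c=9$ for even $e_1\geq 6$. For every sufficiently large $e_2$, and every $d$ sufficiently large with respect to $e_2$, there is a reduced surface in $\PP^3$ with invariants $d,e_1,e_2$ such that
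$$\deg\Sigma= s_1^2-s_2+e_1(d-2-2e_2)-c.$$
\end{thm}

In this range, the maximum of $\deg \Sigma$ is therefore determined exactly for $e_1\leq2$, and up to an error at most $9$ for all $e_1$. We do not know its exact value for $e_1\geq3$. We also show that tameness is needed in Theorem \ref{thmD} for every triple $e_1<e_2\leq e_3$, see Example \ref{ex1}.

Next we show that freeness is characterized by the maximality of $\deg\Sigma$, in any dimension and with no tameness assumption, once multivector fields are taken into account. For $1\leq p\leq n$, let $AR^p(f)\subset\bigwedge^pS^{n+1}$ be the kernel of the contraction with $df$, graded by the degree of the coefficients. Let $mdr_p(f)$ be the least degree of a nonzero element of $AR^p(f)$. Then $mdr_1(f)=e_1$ and $mdr_n(f)=d-1$, and we set $mdr_0(f)=0$. A sequence of integers $a_1\leq\dots\leq a_n$ with sum $d-1$ will be called \emph{admissible} for $D$ if
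$$a_1+\dots+a_p\leq mdr_p(f)\quad\text{for all }p.$$
Every $D$ has such a sequence, for instance the differences $mdr_p(f)-mdr_{p-1}(f)$ arranged in increasing order.

\begin{thm}
\label{thmC}
Let $D$ be a reduced hypersurface in $\PP^n$ and let $a$ be an admissible sequence for $D$. Then
$$\deg\Sigma\leq s_1(a)^2-s_2(a),$$
with equality if and only if $D$ is free with exponents $a_1,\dots,a_n$.
\end{thm}

\begin{cor}
\label{corC}
Any reduced hypersurface of degree $d$ in $\PP^n$ satisfies
$$\deg\Sigma\leq (d-1)^2-e_{n-1}(d-1-e_{n-1})-\sum_{p=1}^{n-2}e_p(e_{p+1}-e_p).$$
\end{cor}

Theorem \ref{thmC} contains the results of \cite{dPW,D,DS} quoted above, see Remark \ref{rk1}. It is an application of the Bogomolov inequality and of its equality case \cite{BS}. Similar inequalities in terms of the generic splitting type of a sheaf were proved by G. Elencwajg and O. Forster \cite{EF} and by C. Bertone and M. Roggero \cite{BR}.

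The proof of Theorem \ref{thmA} refines the Bourbaki sequence of \cite{D}. Most of the work goes into Theorem \ref{thmB}. For this we need a vector field of degree $e_1$, having polynomial first integrals, which vanishes on a curve of degree close to $e_1$ lying on no surface of degree less than $e_1$. Multiple lines with this extremal behaviour are studied in \cite{BLS}. We obtain suitable ones from the Pad\'e approximants of $\sqrt{1-u}$.

\section{The sheaf of Jacobian syzygies}

The reflexive sheaf $\F$ associated to $AR(f)$ fits in the exact sequence
$$0\to\F\to\OO^{n+1}\to\I_\Sigma(d-1)\to0,$$
and $D$ is free exactly when $\F$ is a direct sum of line bundles. We regard Chern classes and Chern characters as rational numbers. If $\codim Z\geq2$, then $\ch_2(\I_Z(a))=a^2/2-\deg Z$. Hence $c_1(\F)=1-d$ and
\begin{equation}
\label{eqch}
\deg\Sigma=\frac{(d-1)^2}{2}+\ch_2(\F).
\end{equation}
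Let $U\subset\PP^n\setminus\Sigma$ be an open set whose complement has codimension at least $2$. Then $\F$ is a subbundle of $\OO^{n+1}$ over $U$, and therefore
\begin{equation}
\label{eqAR}
AR^p(f)_q=H^0\big(U,(\textstyle\bigwedge^p\F)(q)\big).
\end{equation}

\begin{lem}
\label{lem1}
(i) A subsheaf $\G\subset\F$ of rank $p$ satisfies $-c_1(\G)\geq mdr_p(f)$.

\noindent (ii) One has $mdr_p(f)\geq e_p$ for $1\leq p<n$.

\noindent (iii) Suppose that $\F$ has a filtration with quotients $\I_{Z_i}(-a_i)$, where $\codim Z_i\geq2$ for $i=1,\dots,n$. Then the $a_i$, arranged in increasing order, form an admissible sequence, and
$$\deg\Sigma=s_1(a)^2-s_2(a)-\sum_i\deg Z_i.$$
\end{lem}

\proof
For (i), apply \eqref{eqAR} to the inclusion $\det\G\to\bigwedge^p\F$ over a suitable $U$. For (ii), take a nonzero element of $AR^p(f)_q$. Its contractions with the constant $(p-1)$-forms are syzygies of degree $q$, and they span a space of dimension at least $p$ over the fraction field of $S$.

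In (iii), the bundle $\bigwedge^p\F$ has a filtration over a suitable $U$ with quotients $\OO(-a_{i_1}-\dots-a_{i_p})$, where $i_1<\dots<i_p$. So the first claim follows from \eqref{eqAR}. The second one follows from \eqref{eqch}.
\endproof

\begin{rk}
\label{rk1}
The Bourbaki sequence of a plane curve, of a tame surface, or of a hypersurface which is tame in the sense of \cite{DS}, gives a filtration as in Lemma \ref{lem1} (iii). Hence the sequences of degrees used in \cite{dPW,D,DS} are admissible after reordering.
\end{rk}

We will use the following case of \cite[Corollary 3]{BS}.

\begin{thm}[\cite{BS}]
\label{thmBS}
A slope stable reflexive sheaf $\E$ of rank $r$ on $\PP^n$ satisfies $2r\ch_2(\E)\leq c_1(\E)^2$. If equality holds, then $\E$ is a projectively flat vector bundle.
\end{thm}

As $\PP^n$ is simply connected, a projectively flat bundle on it is a sum of copies of one line bundle. By stability, equality can thus occur only for $r=1$.

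\section{Proof of Theorems \ref{thmA} and \ref{thmC}}

Let $D$ be a reduced surface, and choose independent syzygies $\rho_1,\rho_2$ of degrees $e_1,e_2$. Let $\varphi$ be the greatest common divisor of the $2\times2$ minors of the matrix with rows $\rho_1,\rho_2$, and set $g=\deg\varphi$. The surface is tame with respect to $\rho_1,\rho_2$ exactly when $g=0$, see \cite[Theorem 3.3]{DS}.

\begin{prop}
\label{prop1}
One has $g\leq e_1$, and there are subschemes $Y,Z\subset\PP^3$ of codimension at least $2$, with $\deg Z\geq g$, such that
$$\deg\Sigma=s_1^2-s_2+g(e_3-e_2+g)-\deg Z-\deg Y.$$
\end{prop}

\proof
Choose a nonzero component $\rho_{1,i}$ of $\rho_1$. Each component of $\rho_{1,i}\rho_2-\rho_{2,i}\rho_1$ is divisible by $\varphi$. The quotient is a syzygy of degree $e_1+e_2-g$ which is independent of $\rho_1$. So $e_1+e_2-g\geq e_2$, that is, $g\leq e_1$.

Let $\G\subset\F$ be the saturation of the subsheaf generated by $\rho_1,\rho_2$. It is reflexive, and it is a subbundle of $\OO^4$ outside a set of codimension at least $2$. Hence its determinant is generated by $(\rho_1\wedge\rho_2)/\varphi$, and $c_1(\G)=g-e_1-e_2$. The components of $\rho_1$ have no common factor, by the minimality of $e_1$. We get two exact sequences
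$$0\to\OO(-e_1)\xrightarrow{\rho_1}\G\to\I_Z(g-e_2)\to0,$$
$$0\to\G\to\F\to\I_Y(-e_3-g)\to0.$$
The formula for $\deg\Sigma$ now follows from Lemma \ref{lem1} (iii).

At a closed point, $\G$ has depth at least $2$ and $\OO$ has depth $3$, so $\I_Z$ has depth at least $2$. Thus $Z$ has no isolated or embedded points. Let $C_j$ be its reduced irreducible components and $m_j$ their multiplicities. Taking a cone over $C_j$, we find a nonzero form $q_j$ of degree $\deg C_j$ vanishing on $C_j$. Then $\prod_j q_j^{m_j}$ is a nonzero section of $\I_Z(\deg Z)$, equal to $1$ if $Z$ is empty. Line bundles on $\PP^3$ have no $H^1$, so this section lifts to a syzygy of degree $e_2-g+\deg Z$ which is independent of $\rho_1$. Hence $\deg Z\geq g$.
\endproof

\proof[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop1},
$$\deg\Sigma-(s_1^2-s_2)\leq g(e_3-e_2+g-1).$$
The right hand side is a convex function of $g\in[0,e_1]$. Its values at the end points are $0$ and $e_1(d-2-2e_2)$.
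\endproof

\proof[Proof of Theorem \ref{thmC}]
By refining the Harder--Narasimhan filtration, we get a filtration $0=\F_0\subset\dots\subset\F_l=\F$ whose quotients $\E_j=\F_j/\F_{j-1}$ are torsion free and slope stable, with nonincreasing slopes. The $\F_j$ are saturated in $\F$, hence reflexive. Let $\mu_1\leq\dots\leq\mu_n$ be the opposites of the slopes of the $\E_j$, each repeated according to the rank, and set $\sigma_p=\sum_{i\leq p}(\mu_i-a_i)$.

By Lemma \ref{lem1} (i), we have $\sigma_p\geq0$ when $p$ is the rank of some $\F_j$. Between two consecutive such ranks, $\sigma_p$ is a concave function of $p$. So $\sigma_p\geq0$ for all $p$. Since $\sigma_n=0$, summation by parts gives
$$\sum_i a_i^2-\sum_i\mu_i^2=\sum_i(a_i-\mu_i)^2+2\sum_{p<n}(\mu_{p+1}-\mu_p)\sigma_p\geq\sum_i(a_i-\mu_i)^2.$$
Applying Theorem \ref{thmBS} to the double duals $\E_j^{**}$, we obtain
$$2\ch_2(\F)\leq\sum_j2\ch_2(\E_j^{**})\leq\sum_i\mu_i^2\leq\sum_ia_i^2.$$
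In view of \eqref{eqch}, this is the required inequality. It is an equality if $D$ is free with exponents $a_i$.

Conversely, suppose that equality holds. Then $\mu_i=a_i$ for all $i$, each $\E_j^{**}$ is a line bundle, and $\E_j^{**}/\E_j$ is supported in codimension at least $3$. Thus $\E_j=\I_{Z_j}(-a_j)$ with $\codim Z_j\geq3$. For every integer $k$ we have $H^1(\OO(k))=0$, and $\Ext^2(\OO_{Z_j},\OO(k))=0$ by Serre duality. Hence $\Ext^1(\I_{Z_j},\OO(k))=0$. If $\F_{j-1}$ is a sum of line bundles, it follows that $\F_j\cong\F_{j-1}\oplus\I_{Z_j}(-a_j)$. Then $Z_j$ is empty, because $\F_j$ is reflexive. By induction, $\F\cong\oplus_i\OO(-a_i)$.
\endproof

\proof[Proof of Corollary \ref{corC}]
Consider the successive differences of the sequence $0,e_1,\dots,e_{n-1},d-1$. Arranged in increasing order, they are admissible by Lemma \ref{lem1} (ii). Now apply Theorem \ref{thmC}.
\endproof

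\section{Surfaces containing many planes of a pencil}

From now on $S=\C[x,y,z,w]$, and $\Lambda$ is the line $z=w=0$. The construction below follows the idea of producing free curves by taking together the singular members of a pencil, see \cite{V}. Here we leave out a chosen part of the critical locus.

Let $H\in S$ be a form of degree $m$, and let $R$ be the greatest common divisor of its four partial derivatives. Note that $R$ divides $H$. We assume that
$$A=H_x/R\quad\text{and}\quad B=H_y/R$$
are coprime of degree $r\geq1$, and denote by $W$ the complete intersection curve $A=B=0$. Let $F\in\C[H,z,w]$ be a reduced form of degree $k>r$, with no nonconstant factor in $\C[z,w]$. Then $F,F_x,F_y$ have no common factor. Since $F_x=F_HRA$ and $F_y=F_HRB$, where $F_H=\partial F/\partial H$, the forms $F$ and $F_HR$ are coprime.

Let $\Der(F)$ be the module of derivations of $S$ preserving the ideal $(F)$. For a derivation $\theta$, set $\kappa(\theta)=w\theta(z)-z\theta(w)$. We consider the ideals
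$$I=(A,B):F\quad\text{and}\quad\aaa(F)=\kappa(\Der(F)).$$
The ideal $I$ is unmixed, and defines a subscheme $Z\subset W$. The ideal $\aaa(F)$ contains $(z,w)\cdot(F,F_x,F_y)$, so its zero set has dimension at most one.

\begin{definition}
\label{def1}
The pair $(H,F)$ is \emph{good} if the following hold.
\begin{enumerate}
\item One has $I_{r-1}=0$, and $\Lambda$ is not contained in $Z$.
\item At the generic point of any irreducible curve $C\neq\Lambda$ in $\PP^3$, the ideal $\aaa(F)$ contains a nonzero linear form in $z,w$.
\end{enumerate}
\end{definition}

Condition (2) holds in particular when $zw\in\aaa(F)$.

\begin{prop}
\label{prop2}
Let $(H,F)$ be a good pair. For every large $d$, there is a reduced form $Q\in\C[z,w]$ of degree $d-k$ such that the surface $f=QF=0$ has $e_1=r$, $e_2=k$ and
$$\deg\Sigma=s_1^2-s_2+e_1(d-2-2e_2)-(\deg Z-r).$$
If $zw\in\aaa(F)$, one can take any $d\geq2k+1$.
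\end{prop}

\proof
Set $q=d-k$ and assume $q>k$. Only finitely many irreducible curves lie in the zero set of $\aaa(F)$, and this ideal contains a power of $(z,w)$ at the generic point of $\Lambda$. So condition (2) gives, for large $q$, a reduced form $Q$ of degree $q$ which belongs to $\aaa(F)$ at the generic point of every curve. If $zw\in\aaa(F)$, any reduced multiple of $zw$ has this property. The scheme $Y$ defined by $\aaa(F):Q$ is then finite or empty.

The module $AR(f)$ is isomorphic to the quotient of $\Der(f)$ by the multiples of the Euler derivation. A derivation $\theta$ preserves $(Q)$ if and only if $Q$ divides $\kappa(\theta)$, as one sees for each linear factor of $Q$. Moreover, $\kappa(\theta)=0$ if and only if $\theta$ has the form $a\partial_x+b\partial_y$ modulo the Euler derivation. Thus $\kappa/Q$ yields an exact sequence
$$0\to N\to AR(f)\to(\aaa(F):Q)(1-q)\to0,$$
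where $N$ consists of the derivations $a\partial_x+b\partial_y\in\Der(F)$. As $F$ and $F_HR$ are coprime, $N$ is defined by the condition $aA+bB\in(F)$. Sending such a derivation to $(aA+bB)/F$, we get the exact sequence
$$0\to S(-r)\to N\to I(r-k)\to0.$$
The least degree of a nonzero form in $I$ is $r$, and $r<k\leq q-1$. Hence $e_1=r$ and $e_2=k$. Finally, $\F$ has a filtration with quotients $\OO(-e_1)$, $\I_Z(e_1-e_2)$ and $\I_Y(-e_1-e_3)$, and Lemma \ref{lem1} (iii) gives the formula.
\endproof

\begin{ex}
\label{ex1}
For $1\leq r<k$, set $m=r+1$ and take
$$H=x^m+y^m,\qquad F=z^{k-m}H-w^k.$$
Then $I=(x^r,y^r)$. The derivation $z\partial_z-\frac{k-m}{m}(x\partial_x+y\partial_y)$ kills $F$, so $zw\in\aaa(F)$ and the pair is good. For all $1\leq e_1<e_2$ and $d>2e_2$, we get a surface with
$$\deg\Sigma=s_1^2-s_2+e_1(e_3-e_2).$$
It is not free. Indeed, $N$ is here a direct summand of $AR(f)$, and a basis of $N$ would have degrees $r$ and $k$, whereas the sheaf of $N$ has $c_1=-k$. So the conclusion of Theorem \ref{thmD} fails for this surface whenever $e_2\leq e_3$. For $e_1=1$ and $d\geq2e_2+2$, the bound in Theorem \ref{thmA} is attained.
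\end{ex}

To check condition (2) in other cases, we work near a point $p\notin W\cup\Lambda$, say with $w(p)\neq0$. Set $t=z/w$ and $\xi=H/w^m$. Then $F/w^k$ is a polynomial in $t,\xi$, which defines a reduced plane curve $\Gamma_F$ with no component of the form $t=\text{constant}$.

\begin{lem}
\label{lem2}
Suppose that, near $(t(p),\xi(p))$, the curve $\Gamma_F$ has an equation $\prod_i(s-\lambda_i\phi(t))=0$, where $\lambda_i\in\C$, $s=\xi-\psi(t)$, and $\phi\neq0$ and $\psi$ are holomorphic germs with $\phi(t(p))=0$. Suppose also that $R(p)\neq0$ or $\psi=0$. Then condition (2) holds for every curve through $p$.
\end{lem}

\proof
At $p$, the derivatives of $\xi$ with respect to $x/w$ and $y/w$ generate the ideal $(R)$, which contains $\xi$ and $\partial\xi/\partial t$. Hence the vector fields $\partial_t$ and $\xi\partial_\xi$ of the plane lift to germs of vector fields at $p$, and so does $\partial_\xi$ if $R(p)\neq0$. In the coordinates $(s,t)$, the field $s\partial_s+(\phi/\phi')\partial_t$ is tangent to $\Gamma_F$. By our assumptions it lifts, and any lift is tangent to $F=0$. Since $\phi/\phi'$ has a simple zero, $t-t(p)$ belongs to $\aaa(F)$ in the analytic local ring at $p$, and therefore in the algebraic one.
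\endproof

\begin{lem}
\label{lem3}
Let $(H,F)$ be a good pair and let $j\geq0$. Set $F'=c_1H-c_2$, where $c_1,c_2\in\C[z,w]$ are general forms of degrees $j$ and $j+m$. Then $(H,FF')$ is a good pair, with the same curve $Z$.
\end{lem}

\proof
The surfaces $F'=0$ form a linear system with no base point outside $\Lambda$. Hence $F'$ is reduced and prime to $F$, and it vanishes on no curve from a prescribed finite set of curves different from $\Lambda$. It has no factor in $\C[z,w]$, since $c_1,c_2$ are coprime and $\xi$ is constant on at most finitely many planes through $\Lambda$. As $I$ is unmixed and $\Lambda\not\subset Z$, we have $I:F'=I$.

It remains to check (2) for a curve $C\neq\Lambda$ on $F'=0$. By genericity, $C$ lies neither in $W$ nor in the curve $F=R=0$. Also, $\Gamma_{F'}$ misses the finitely many points where $\Gamma_F$ is not locally the graph of a function of $t$. Let $p$ be a general point of $C$, and write $\Gamma_{F'}$ as a graph $\xi=\chi(t)$.

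If $F(p)\neq0$, Lemma \ref{lem2} applies, with $s=\xi$ when $\xi(p)=0$ and with $s=\xi-\chi(t)$ otherwise. If $F(p)=0$, then $R(p)\neq0$ and $\Gamma_{FF'}$ is locally a union of two graphs. It has an equation $s(s-\phi(t))=0$, and Lemma \ref{lem2} applies again.
\endproof

\begin{prop}
\label{prop3}
For every $r\geq2$ there is a good pair with
$$\deg Z-r=\lfloor (r-1)^2/4\rfloor.$$
\end{prop}

\proof
Set $m=r+1$ and $H=x^m-mxz^r+y^m-myw^r$. Then $R=1$, and $W$ is the reduced union of the lines
$$L_{\zeta,\eta}:\ x=\zeta z,\ y=\eta w,\qquad\text{where }\zeta^r=\eta^r=1.$$
Choose distinct $r$-th roots of unity $\lambda_j$, for $0\leq j<r/2$. On the smooth quadric $xw=\lambda_jyz$, select $r-2j$ of the pairwise disjoint lines $L_{\lambda_j\eta,\eta}$. In this way $\lfloor(r+1)^2/4\rfloor$ lines are selected. The form $H+r(\zeta z^m+\eta w^m)$ vanishes on $L_{\zeta,\eta}$ and on no other line of $W$. Let $F$ be the product of these forms over the lines which are not selected. It is monic in $x$, and it is reduced because $H_x,H_y$ are coprime. The curve $Z$ is the union of the selected lines.

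A form of degree $r-1$ vanishing on $Z$ vanishes on $r$ lines of one ruling of the first quadric, so it is divisible by the equation of this quadric. The quotient has degree $r-3$ and vanishes on the remaining lines of $Z$. Repeating the argument, we get $I_{r-1}=0$.

Outside $W\cup\Lambda$, Lemma \ref{lem2} applies at every point of $F=0$, because the linear combinations of $z^m,w^m$ vanishing at a given point of $\PP^1$ are proportional. At a general point of a line of $W$, either $F$ is a unit, or the Morse lemma with the parameter $t$ gives local coordinates $(x',y',t)$ in which $F=0$ becomes $x'^2+y'^2=0$. In both cases $\aaa(F)$ is the unit ideal at this point.
\endproof

\section{Proof of Theorem \ref{thmB}}

By Lemma \ref{lem3} and Proposition \ref{prop2}, it is enough to find, for each $r=e_1$, one good pair with $\deg Z=r+c$. For $r\leq4$ this was done in Example \ref{ex1} and Proposition \ref{prop3}. So we write
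$$r=2\ell+1+\eps,\qquad\text{with }\ell\geq2\text{ and }\eps\in\{0,1\},$$
and we construct a good pair with $\deg Z=r+5+4\eps$.

Let $v=\sqrt{1-u}=1-u/2-\cdots$. We need the following classical properties of its Pad\'e approximants, and include a proof.

\begin{lem}
\label{lemP}
Let $p,q\in\C[u]$ be nonzero polynomials with $p+qv=O(u^\ell)$. Then $\deg p+\deg q\geq\ell-1$. If equality holds, then $p(1)\neq0$, $q(0)\neq0$, and
$$-p/q=v+\beta'u^\ell+O(u^{\ell+1})\quad\text{with }\beta'>0.$$
\end{lem}

\proof
Substituting $u=1-v^2$ turns $p+qv$ into a nonzero polynomial in $v$ with at most $\deg p+\deg q+2$ terms, having a zero of order at least $\ell$ at $v=1$. By Vandermonde's determinant, such a polynomial has at least $\ell+1$ terms, which proves the first claim. If it has exactly $\ell+1$ terms, with exponents $n_0<\dots<n_\ell$, then its coefficients are proportional to the numbers $\prod_{i\neq j}(n_j-n_i)^{-1}$, whose signs alternate.

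In the equality case we may therefore take $p,q$ real. The coefficients of $v^0$ and $v^1$ are $p(1)$ and $q(1)$, so $p(1)q(1)<0$. If $q(0)=0$, then $p(0)=0$, and the pair $p/u,q/u$ contradicts the first claim for $\ell-1$. So $q(0)\neq0$ and $-p/(qv)=1+O(u^\ell)$. In the formula
$$\Big(\frac{p}{qv}\Big)'=\frac{(1-u)(p'q-pq')+pq/2}{q^2v^3},$$
the numerator has degree at most $\ell-1$ and is divisible by $u^{\ell-1}$. Evaluating at $u=1$ shows that it equals $p(1)q(1)u^{\ell-1}/2$. Thus $\beta'=-p(1)q(1)/(2\ell q(0)^2)>0$.
\endproof

Let $b(u)$ be the Taylor polynomial of $v$ of degree $\ell-1$. Then $b=v+\beta u^\ell+\cdots$ with $\beta>0$, and $b(1)\neq0$. Set
$$\Delta(u)=b^2-(1-u)=2\beta u^\ell+\cdots.$$
The nonzero roots of $\Delta$ are simple. Indeed, at a multiple root one has $b^2=1-u$ and $2bb'=-1$, hence $2(1-u)b'+b=0$. But $2(1-u)v'+v=0$, so the polynomial $2(1-u)b'+b$ is a nonzero constant multiple of $u^{\ell-1}$.

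\medskip
\noindent{\bf Step 1. The form $H$.}
Let $\gamma$ be a large integer and $\alpha=1/\gamma$. Define
$$K=z^{2\ell-1}y^2-2xyz^\ell w^{\ell-1}\,b\Big(\frac{x^2}{zw}\Big)+x^2w^{2\ell-3}(zw-x^2),\qquad H=x^\eps yK^\gamma.$$
The form $K$ has degree $2\ell+1$. It is also weighted homogeneous of weight $3-2\ell$, if $x,y,z,w$ are given the weights $0,\,2-2\ell,\,1,\,-1$. The degree $m$ and the weight $\nu$ of $H$ satisfy $m-\nu>0$ and $m+\nu=4\gamma+\eps+3-2\ell>0$.

The two gradings define an action of $(\C^*)^2$ on $\C^4$. The plane $\Pi:z=w=1$ meets every orbit in the open set $zw\neq0$, and does so transversally. Hence the components of an invariant subscheme which are not contained in $zw=0$, as well as their multiplicities, can be read on $\Pi$. On this plane we set $u=x^2$ and $T=y/x$, so that
$$K=x^2\big((T-b)^2-\Delta\big).$$
It follows that $K$ is reduced and prime to $xyzw$, and we may take $R=\gamma K^{\gamma-1}$. Then $A=x^{\eps-1}y(\eps\alpha K+xK_x)$ and $B=x^\eps(\alpha K+yK_y)$ have degree $r$. On $\Pi$ they are given by
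\begin{equation}
\label{eqAB}
\begin{aligned}
A&=x^{2+\eps}\,T\big[(\eps\alpha+2)((T-b)^2-\Delta)-2u\Delta'-2(T+2ub')(T-b)\big],\\
B&=x^{2+\eps}\big[\alpha((T-b)^2-\Delta)+2T(T-b)\big].
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Step 2. The curve $W$.}
On $\Pi$, the polynomial $B/x^\eps$ is quadratic in $y$, with constant leading coefficient and with discriminant
$$4x^2\big((\alpha+1)^2b^2-\alpha(\alpha+2)(1-u)\big).$$
The last factor is nonconstant and equals $1$ at $u=0$. Since $b(1)\neq0$, it has simple roots for all but finitely many $\gamma$. So, for large $\gamma$, the curve $B/x^\eps=0$ is irreducible and smooth outside the origin. At the origin it has the two smooth branches
$$T=\frac{\alpha}{\alpha+2}+O(u)\quad\text{and}\quad T=b+\alpha\beta u^\ell+O(u^{\ell+1}).$$
On the first one, $A$ has order $2+\eps$ in $x$. On the second one,
$$A=-2\beta(\eps\alpha+\alpha+2\ell+2)x^{2\ell+2+\eps}+\cdots.$$
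If $\eps=1$, the curve $B=0$ also contains the line $x=0$, on which $A=\alpha y^3$. So the intersection number of $A$ and $B$ at the origin is
$$(2+\eps)+(2\ell+2+\eps)+3\eps=r+3+4\eps.$$
Every component of $B=0$ in $\Pi$ passes through the origin, and neither $z$ nor $w$ divides $B$. Hence $A$ and $B$ are coprime in $S$.

Let $p\in\Pi$ be a common zero of $A$ and $B$. If $H(p)\neq0$, then $B=0$ is smooth at $p$, so $p$ is an isolated critical point of $H|_\Pi$ of corank at most one. Such a point is of type $A_j$ for some $j$, and therefore $H-H(p)\in(A,B)$ locally at $p$.

If $H(p)=0$, then $p$ is a singular point of the reduced curve $x^\eps yK=0$. The curve $K=0$ in $\Pi$ is smooth outside the origin, because the nonzero roots of $\Delta$ are simple. So $p$ is the origin or one of the nodes $(\pm1,0)$. At these nodes, $(A,B)=(y,K)$ is the maximal ideal.

Finally, the two Euler relations show that $2zH_z-(m+\nu)H$ and $2wH_w-(m-\nu)H$ belong to $(A,B)$. Thus $H$ vanishes at every point of $W$ with $zw=0$.

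\medskip
\noindent{\bf Step 3. The form $F$.}
Set
$$F=\prod_\lambda\big(H^2-\lambda z^{m+\nu}w^{m-\nu}\big),$$
where $\lambda$ runs through a large finite subset of $\C^*$ containing the squares of the nonzero critical values of $H|_\Pi$. This form is prime to $zw$, and the nonzero fibers of $H|_\Pi$ are reduced. So $F$ is reduced and has no factor in $\C[z,w]$.

Each factor of $F$ vanishes on the components of $W$ lying in $zw=0$. If there are enough factors, then $F$ belongs to the corresponding primary components of $(A,B)$. By Step 2, it also belongs to the primary components along which $H\neq0$. The two remaining components are supported on the line $x=y=0$ and on the conic $y=x^2-zw=0$, and $F$ vanishes on neither of them. They form the curve $Z$, and
$$\deg Z=(r+3+4\eps)+2=r+5+4\eps.$$
The derivation $(2-2\ell)y\partial_y+z\partial_z-w\partial_w$ preserves $(F)$, so $zw\in\aaa(F)$. It remains to prove that $I_{r-1}=0$.

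\medskip
\noindent{\bf Step 4. There is no surface of degree $r-1$ through $Z$.}
Suppose that $P\in I_{r-1}$ is nonzero. As $I$ is homogeneous for both gradings, we may assume that $P$ has a weight $\omega$. In a monomial of $P$ containing exactly the power $y^i$, the exponents of $z$ and $w$ differ by $\omega+(2\ell-2)i$. So the degree of this monomial in $x,y$ is at most $r-1-|\omega+(2\ell-2)i|$, and its parity is that of $r-1-\omega$.

We now restrict to $\Pi$. Since $F$ is a unit at $(1,0)$ and at the origin, we have $P(1,0)=0$, and near the origin
\begin{equation}
\label{eqP}
P=h_1A+h_2B
\end{equation}
with $h_1,h_2$ regular. In particular $P$ has order at least $2+\eps$ there. Hence, for some $\eta\in\{0,1\}$,
$$P=x^{2+\eps+\eta}\,\Phi(u,T),\qquad\Phi=\sum_{i\geq0}p_i(u)T^i,$$
where the nonzero polynomials $p_i$ satisfy
\begin{equation}
\label{eqdeg}
2\deg p_i\leq2\ell-2-\eta-|\omega+(2\ell-2)i|.
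\end{equation}
By \eqref{eqAB}, both $A$ and $B$ have order $2\ell+2+\eps$ in $x$ along the curve $T=b$. So \eqref{eqP} gives $\Phi(u,b)=O(u^\ell)$, and therefore $\Phi(u,v)=O(u^\ell)$.

As $\deg p_i<\ell$, at least two of the $p_i$ are nonzero. Let $i$ and $i+j$ be the smallest and the largest of their indices. By \eqref{eqdeg},
$$\deg p_i+\deg p_{i+j}\leq(2-j)(\ell-1)-\eta.$$
So $j\leq 2$. If $j=1$, Lemma \ref{lemP} shows that $\eta=0$, $p_i(1)\neq0$ and $p_{i+j}(0)\neq0$. The same holds if $j=2$, since $p_i$ and $p_{i+2}$ are then constants. Now $P(1,0)=p_0(1)=0$ forces $i\geq1$. Moreover $x^{2+\eps}T^{i+j}$ occurs in the polynomial $P$, so $i+j\leq2+\eps$.

The terms of lowest order in \eqref{eqP} give
$$\Phi(0,T)=(T-1)\big[h_1(0)\,T(\eps\alpha T-\eps\alpha-2)+h_2(0)((\alpha+2)T-\alpha)\big].$$
The left hand side is nonzero and divisible by $T$. So $h_2(0)=0$, and after scaling $P$ we may assume $h_1(0)=1$. Restricting \eqref{eqP} to $T=b$, we get
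\begin{equation}
\label{eqlead}
\Phi(u,b)=-2(\eps\alpha+2\ell+2)\beta u^\ell+O(u^{\ell+1}).
\end{equation}
The formula for $\Phi(0,T)$ also shows that $i=1$ and $j=1+\eps$, and that
$$\Phi=T(p_1+p_2T+\eps\alpha T^2)=T(p_1+qT)+\eps\alpha T^2(T-b),$$
where $q=p_2+\eps\alpha b$ satisfies $q(0)=-(\eps\alpha+2)$. For both values of $\eps$ we have $\deg p_1+\deg q\leq\ell-1$ and $p_1+qv=O(u^\ell)$. By Lemma \ref{lemP}, there is $\beta'>0$ such that
$$\Phi(u,b)=bq\,(b+p_1/q)=(\eps\alpha+2)(\beta'-\beta)u^\ell+O(u^{\ell+1}).$$
Comparing with \eqref{eqlead}, we find
$$(\eps\alpha+2)\beta'=-(\eps\alpha+4\ell+2)\beta.$$
This is impossible, since $\alpha$, $\beta$ and $\beta'$ are positive. Hence the pair $(H,F)$ is good, and Theorem \ref{thmB} is proved. \qed

\begin{rk}
\label{rk2}
Some lower bound on $e_2$ is needed in Theorem \ref{thmB}. Suppose that $e_1=e_2=e$. If $g=e$ in Proposition \ref{prop1}, then $c_1(\G)=-e$ and every line bundle in $\G$ has degree at most $-e$. So $\G$ is stable, and Theorem \ref{thmBS} gives $\deg Z\geq e^2/4$. If $g<e$, the difference between the two sides in Theorem \ref{thmA} grows at least linearly with $d$. For large $d$, this difference is thus at least $e^2/4-e$ in both cases.
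\end{rk}

\begin{question}
\label{q1}
For which $e_1\geq3$ is the bound in Theorem \ref{thmA} attained by a surface with $d>2e_2+2$?
\end{question}

\end{document}
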